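\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\Image}{image}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\TT}{\mathrm{TT}}
\newcommand{\Lich}{\Delta_{\mathrm{L}}}
\numberwithin{equation}{section}

\title[The second variation of the total $Q$-curvature]
{A short proof of Matsumoto's formula for\\
the second variation of the total $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We give a short proof of Matsumoto's theorem, which expresses the second variation of the total $Q$-curvature of a compact conformally Einstein manifold by a product of shifted Lichnerowicz Laplacians. The equation defining the obstruction tensor is linearized and projected onto the TT-tensors. When the result is expanded in inverse powers of the warping function of the Poincar\'e metric, each order contributes one factor of the product. No gauge is fixed, and no special functions are used.
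\end{abstract}

\maketitle

\section*{Introduction}

Let $(M,g)$ be a compact Riemannian manifold, without boundary, of even dimension $n\ge 4$. The integral $\overline{Q}$ of Branson's $Q$-curvature~\cite{Branson}, normalized so that $Q=(n-1)!$ on the unit sphere, depends only on the conformal class $[g]$. Conformally Einstein classes are critical points of $\overline{Q}$, and this article is concerned with the Hessian at these points.

A smooth family of conformal metrics through $[g]$ is represented by a smooth family of metrics $g_t$ with $g_0=g$. Its initial velocity, trivialized by $g$, is the trace-free part $\varphi=\tf\dot g$ of $\dot g=\partial_tg_t|_{t=0}$. We write $\overline{Q}_t$ for the total $Q$-curvature of $g_t$. The velocities produced by diffeomorphisms form the image of the conformal Killing operator $\caK\xi=\tf\mathcal{L}_\xi g$. On the sphere, the behavior in all the other directions was found by M\o{}ller and \O{}rsted.

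\begin{thm}[\cite{MO}]
	\label{thm:Sphere}
	If $g$ is the round metric of $S^n$ and $\varphi\notin\Image\caK$, then $t=0$ is a local maximum point of $\overline{Q}_t$.
\end{thm}

Matsumoto generalized this to Einstein metrics. His statement involves the $L^2$-orthogonal splitting
\begin{equation}
	\label{eq:Splitting}
	\caS=C^\infty(M)\,g\oplus\Image\caK\oplus\caS_\TT
\end{equation}
of the space $\caS$ of smooth symmetric 2-tensors, in which $\caS_\TT$ consists of those that are trace-free and divergence-free~\cite[12.21]{Besse}. Let $\Pi\colon\caS\to\caS_\TT$ be the projection, and let $\Lich$ be the Lichnerowicz Laplacian of $g$.

\begin{thm}[{\cite[Theorem 0.2]{Matsumoto}}]
	\label{thm:Main}
	Suppose that $g$ is Einstein with Schouten tensor $\lambda g$, that is, $\Ric(g)=2(n-1)\lambda g$. Let $g_t$ be any smooth family with $g_0=g$, and put $\varphi_\TT=\Pi\varphi$. Then
	\begin{equation}
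		\label{eq:Main}
		\left.\frac{d^2}{dt^2}\overline{Q}_t\right|_{t=0}
		=-\frac14\int_M\bigl\langle L_0L_1\cdots L_{n/2-1}\varphi_\TT,\varphi_\TT\bigr\rangle\,dV_g,
	\end{equation}
	where
	\begin{equation*}
		L_m=\Lich-4(n-1)\lambda+4m(n-2m-1)\lambda.
	\end{equation*}
	Assume further that $\lambda\ge0$ and that the lowest eigenvalue $\alpha$ of $\Lich$ on $\caS_\TT$ exceeds $4(n-1)\lambda$. Then $t=0$ is a strict local maximum point of $\overline{Q}_t$ whenever $\varphi\notin\Image\caK$.
\end{thm}

This implies Theorem \ref{thm:Sphere}, because the unit sphere has $\lambda=1/2$ and $\Lich=\nabla^*\nabla+2n$ on trace-free tensors, so that $\alpha\ge 2n>4(n-1)\lambda$.

Graham and Hirachi~\cite{GH} showed that the gradient of $\overline{Q}$ is a multiple of the Fefferman--Graham obstruction tensor $\caO$. The problem is thus to linearize $\caO$ at an Einstein metric. Matsumoto does so by constructing GJMS operators on 2-tensors. This requires approximately TT extensions to the ambient space, an $\mathfrak{sl}(2)$ calculus for them, and a change of gauge that identifies the critical operator with the linearization of $\caO$. Two other treatments linearize the Einstein equation directly, and these are the closest to ours. Guillarmou, Moroianu, and Schlenker~\cite[Section 7]{GMS} work on a warped product filling of a negative Einstein metric and reduce the linearized system to hypergeometric equations. Gong, Kim, and Wei~\cite{GKW}, whose main concern is the subcritical $Q$-curvatures of positive Einstein metrics, show that the linearized ambient equations preserve the TT condition and reduce them to an ordinary differential equation, with its Taylor recurrence, on each eigenspace of $\Lich$. The critical factorization is derived in their Appendix D.

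We too linearize directly, and we shorten the argument in two ways. First, we do not determine the variation of the Poincar\'e metric, put it in a special gauge, or prove that it is TT. The variation of $\caO$ is automatically a TT-tensor, so nothing is lost by applying $\Pi$ to the tangential part of the linearized equation, and this deletes all the trace and divergence terms. Second, we expand in powers of the reciprocal $y$ of the warping function of the unperturbed Poincar\'e metric. The projected equation then says that each Taylor coefficient is a constant times $L_m$ applied to the preceding one, which is \eqref{eq:Main}. The sign of $\lambda$ plays no role.

The choice of $y$ is borrowed. Its powers correspond to the ambient functions $t^w(1+\lambda\rho)^w$ of \cite[Lemma 4.1]{Matsumoto}, which were adapted to scalar operators by Case and Malchiodi~\cite{CM}. The resulting recurrence is that of a hypergeometric series, and its scalar analogue gives the known factorization of the critical GJMS operator of an Einstein metric~\cite{FG2,Gover}.

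Section \ref{sec:Preliminaries} recalls the definition of $\caO$, the first variation formula, and a classical property of $\Lich$. All of these are also taken as known in \cite{Matsumoto}. Section \ref{sec:Variations} contains the proof of Theorem \ref{thm:Main}. The GJMS operators on 2-tensors of \cite{Matsumoto} are neither used nor recovered.

A dot always means $\partial_t|_{t=0}$. For a metric $\gamma$ and a symmetric 2-tensor $h$, the corresponding endomorphism of $TM$ is written $\gamma^{-1}h$, and a scalar added to an endomorphism stands for that multiple of the identity. Our sign conventions are $(\delta h)_i=-\nabla^jh_{ij}$, $\Ric_{kl}=g^{ij}R_{ikjl}$, and
\begin{equation*}
	(\Lich h)_{ij}=-\nabla^k\nabla_kh_{ij}+\Ric_{ik}h^k{}_j+\Ric_{jk}h^k{}_i-2R_{ikjl}h^{kl}.
\end{equation*}

\section{Preliminaries}
\label{sec:Preliminaries}

For the moment let $g$ be an arbitrary metric on $M$. Let $\gamma$ be a family of metrics on $M$, parametrized by $x\in(0,\varepsilon)$, such that $x^2\gamma$ extends smoothly to $x=0$ with value $g$. On $M\times(0,\varepsilon)$ consider
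\begin{equation*}
	g_+=\frac{dx^2}{x^2}+\gamma.
\end{equation*}
A prime will denote the unit normal derivative $x\partial_x$, so that $S=\frac12\gamma^{-1}\gamma'$ is the shape operator of the level sets of $x$. By the Gauss and Riccati equations, the tangential part of $\Ric(g_+)+ng_+$, viewed as an endomorphism, is
\begin{equation}
	\label{eq:F}
	F:=\gamma^{-1}\bigl(\Ric(g_+)+ng_+\bigr)\big|_{TM}=\gamma^{-1}\Ric(\gamma)-S'-(\tr S)S+n.
\end{equation}
This is \cite[(2.4)]{GH} with one index raised by $\gamma$, which increases the order of vanishing in $x$ by two.

In the next statement, (a) and (b) make up the definition of the obstruction tensor, due to Fefferman and Graham~\cite{FG1,FG2}. We quote them from \cite[Theorem 2.1 and its proof]{GH}. Part (c) is \cite[Theorem 1.1]{GH}.

\begin{thm}
	\label{thm:Known}
	Let $c_n=2^{n-2}(n/2-1)!^2/(n-2)$.
	\begin{enumerate}
		\item[(a)] There are natural tensors $g^{(2)},g^{(4)},\dots,g^{(n-2)}$ of $g$ such that $F=O(x^n)$ if and only if
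		\begin{equation*}
			x^2\gamma=g+x^2g^{(2)}+\dots+x^{n-2}g^{(n-2)}+O(x^n).
		\end{equation*}
		\item[(b)] There is a natural, trace-free, divergence-free symmetric 2-tensor $\caO=\caO(g)$ such that every $\gamma$ as in \textup{(a)} satisfies, for some $a\in C^\infty(M)$,
		\begin{equation*}
			F=x^n\bigl(c_n^{-1}g^{-1}\caO+a\bigr)+O(x^{n+1}).
		\end{equation*}
		\item[(c)] For every smooth family of metrics $g_t$,
		\begin{equation*}
			\frac{d}{dt}\overline{Q}_t=(-1)^{n/2}\,\frac{n-2}{2}\int_M\langle\caO(g_t),\partial_tg_t\rangle_{g_t}\,dV_{g_t}.
		\end{equation*}
	\end{enumerate}
\end{thm}

Here a natural tensor is one given by a universal polynomial in $g$, $g^{-1}$, the curvature, and its covariant derivatives. In particular it depends smoothly on $t$ along a smooth family $g_t$.

From now on $g$ satisfies $\Ric(g)=2(n-1)\lambda g$. For a metric $b$ on $M$ put
\begin{equation*}
	Z(b)=\Ric(b)-2(n-1)\lambda b,
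\end{equation*}
and let $DZ\colon\caS\to\caS$ be the linearization of $Z$ at $g$. The following lemma is classical, and we include its proof for completeness.

\begin{lem}
	\label{lem:Projection}
	The projection $\Pi$ commutes with $\Lich$, and $2\,\Pi\circ DZ=L_0\circ\Pi$.
\end{lem}

\begin{proof}
	The variation formula for the Ricci tensor~\cite[1.174]{Besse} reads
	\begin{equation}
		\label{eq:DZ}
		2\,DZ(h)=L_0h-2\delta^*\bigl(\delta h+\tfrac12d\tr h\bigr).
	\end{equation}
	Let $h\in\caS_\TT$. Then $2\,DZ(h)=L_0h$, and this tensor is trace-free because $\tr\Lich h=\nabla^*\nabla\tr h$. Linearizing the Bianchi identity $(\delta_b+\frac12d\tr_b)Z(b)=0$ at $b=g$, where $Z$ vanishes, shows that it is also divergence-free. Thus $\Lich$ preserves $\caS_\TT$ and, being formally self-adjoint, commutes with $\Pi$. The image of $\delta^*$ is orthogonal to $\caS_\TT$, so the second claim follows on applying $\Pi$ to \eqref{eq:DZ}.
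\end{proof}

\section{The variations at an Einstein metric}
\label{sec:Variations}

Near $x=0$ define
\begin{equation*}
	y=\frac{x}{1-\lambda x^2/2},\qquad
	\kappa=\frac{y'}{y}=\frac{1+\lambda x^2/2}{1-\lambda x^2/2}.
\end{equation*}
Then $y=x+O(x^3)$ is an odd function of $x$, and
\begin{equation}
	\label{eq:Kappa}
	\kappa^2=1+2\lambda y^2,\qquad \kappa'=2\lambda y^2.
\end{equation}
Since $(y^k)'=k\kappa y^k$, it follows that
\begin{equation}
	\label{eq:Powers}
	\begin{split}
		-(y^k)''+n\kappa(y^k)'&=\bigl(k(n-k)\kappa^2-k\kappa'\bigr)y^k\\
		&=k(n-k)y^k+2k(n-k-1)\lambda y^{k+2}.
	\end{split}
\end{equation}

Write $\gamma=y^{-2}b$ and $B=\frac12b^{-1}b'$, so that $S=B-\kappa$. By \eqref{eq:Kappa} we have $\kappa'-n\kappa^2+n=-2(n-1)\lambda y^2$, and therefore \eqref{eq:F} becomes
\begin{equation}
	\label{eq:Warped}
	F=y^2b^{-1}Z(b)-B'+n\kappa B+(\tr B)(\kappa-B).
\end{equation}
In particular the constant family $b=g$ gives $F=0$. This is the familiar Poincar\'e metric of an Einstein metric, and it shows that $\caO(g)=0$.

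\begin{thm}
	\label{thm:Obstruction}
	For every smooth family of metrics $g_t$ with $g_0=g$, the derivative of $\caO(g_t)$ at $t=0$ is
	\begin{equation}
		\label{eq:Obstruction}
		\dot\caO=\frac{(-1)^{n/2-1}}{2(n-2)}\,L_0L_1\cdots L_{n/2-1}\,\Pi\dot g.
	\end{equation}
\end{thm}

\begin{proof}
	Each $\caO(g_t)$ is trace-free and divergence-free with respect to $g_t$, and $\caO(g_0)=0$. Differentiating these two conditions gives $\dot\caO\in\caS_\TT$.

	The family $(y/x)^2\bigl(g_t+x^2g_t^{(2)}+\dots+x^{n-2}g_t^{(n-2)}\bigr)$ is even in $y$. Let
	\begin{equation*}
		b=\sum_{m=0}^{n/2-1}y^{2m}b_m(t),\qquad b_0(t)=g_t,
	\end{equation*}
	be its Taylor polynomial modulo $O(y^n)$. Then $\gamma=y^{-2}b$ satisfies the conditions of Theorem \ref{thm:Known}(a) for the metric $g_t$. At $t=0$ so does $y^{-2}g$, and hence $b=g$ and $B=0$ there.

	By \eqref{eq:Warped}, $F$ is smooth in all variables up to $y=0$. We compute $2\dot F$ once from \eqref{eq:Warped}, using $Z(g)=0$ and $\dot B=\frac12g^{-1}\dot b'$, and once from Theorem \ref{thm:Known}(b), using $\caO(g)=0$. With the index lowered by $g$, the result is
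	\begin{equation*}
		2y^2DZ(\dot b)-\dot b''+n\kappa\dot b'+\kappa(\tr_g\dot b')g
		=2y^n\bigl(c_n^{-1}\dot\caO+\dot a\,g\bigr)+O(y^{n+1}).
	\end{equation*}
	Apply $\Pi$ to every Taylor coefficient in $y$. The multiples of $g$ disappear and $\dot\caO$ is unchanged. By Lemma \ref{lem:Projection}, the polynomial $u=\sum_my^{2m}u_m$ with coefficients $u_m=\Pi\dot b_m$ satisfies
	\begin{equation*}
		y^2L_0u-u''+n\kappa u'=2c_n^{-1}y^n\dot\caO+O(y^{n+1}).
	\end{equation*}
	By \eqref{eq:Powers} with $k=2m$, the left-hand side equals
	\begin{equation*}
		\sum_{m=0}^{n/2-1}\bigl(2m(n-2m)\,y^{2m}u_m+y^{2m+2}L_mu_m\bigr).
	\end{equation*}
	Comparing the coefficients of $y^2,\dots,y^{n-2}$ and of $y^n$, we obtain
	\begin{equation*}
		u_m=-\frac{L_{m-1}u_{m-1}}{2m(n-2m)}\quad(1\le m\le n/2-1),\qquad
		\dot\caO=\frac{c_n}{2}L_{n/2-1}u_{n/2-1}.
	\end{equation*}
	This proves \eqref{eq:Obstruction}, because $u_0=\Pi\dot g$, the operators $L_m$ commute, and
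	\begin{equation*}
		\prod_{m=1}^{n/2-1}2m(n-2m)=2^{n-2}(n/2-1)!^2=(n-2)c_n.\qedhere
	\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
	Since $\caO(g)=0$, Theorem \ref{thm:Known}(c) shows that $t=0$ is a critical point of $\overline{Q}_t$ and that
	\begin{equation*}
		\left.\frac{d^2}{dt^2}\overline{Q}_t\right|_{t=0}
		=(-1)^{n/2}\,\frac{n-2}{2}\int_M\langle\dot\caO,\dot g\rangle\,dV_g.
	\end{equation*}
	As $\dot\caO\in\caS_\TT$, we may replace $\dot g$ by $\Pi\dot g=\varphi_\TT$ in the integral. Substituting \eqref{eq:Obstruction} gives \eqref{eq:Main}.

	Suppose now that $\lambda\ge0$ and $\alpha>4(n-1)\lambda$. The self-adjoint elliptic operator $\Lich$ commutes with $\Pi$, so $\varphi_\TT$ is an orthogonal sum of TT eigentensors, whose eigenvalues are at least $\alpha$. For $0\le m\le n/2-1$ we have $m(n-2m-1)\lambda\ge0$, so $L_m$ multiplies each of these eigentensors by a number not less than $\alpha-4(n-1)\lambda>0$. Hence
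	\begin{equation*}
		\left.\frac{d^2}{dt^2}\overline{Q}_t\right|_{t=0}
		\le-\frac14\bigl(\alpha-4(n-1)\lambda\bigr)^{n/2}\int_M|\varphi_\TT|^2\,dV_g.
	\end{equation*}
	If $\varphi\notin\Image\caK$, then $\varphi_\TT\ne0$ by \eqref{eq:Splitting}. The second derivative is then negative, and $t=0$ is a strict local maximum point.
\end{proof}

\end{document}
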